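\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact entanglement entropy of $\cN=2^*$ de Sitter vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strongly coupled nonconformal gauge theory in de Sitter space retains an
entropy density $s_{ent}$ at late times, measured by the apparent horizon of
its holographic dual. For the $\cN=2^*$ theory with finite mass $m$ and
curvature coupling $k$, this quantity has been known only numerically. We
compute it exactly, as one integral of elementary functions, for the
supersymmetric coupling $k=\pm imH/2$ and every $m^2>-H^2$. It scales as $m^2$
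at small real mass and as $|m|^3$ at small imaginary mass, and it vanishes as
$m\to\infty$ and as $m^2\to-H^2$. A term $m^{8/3}$ rules out any analytic
relation to the localization free energy. For all real $(m,k)\ne(0,0)$ we prove
that every smooth real vacuum has an apparent horizon, with
$0<s_{ent}<4N^2H^3/\pi$, and we find the first two terms of $s_{ent}$ near the
conformal point.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Accelerated expansion can keep an interacting quantum field theory out of
equilibrium forever. Holography \cite{Maldacena} makes this quantitative. One
assigns to a homogeneous state the Bekenstein--Hawking entropy density $s$ of
the apparent horizon (AH) in the dual geometry \cite{Figueras}. In de Sitter
space with Hubble constant $H$, the comoving entropy of a nonconformal theory
grows at late times at a rate $\cR$, and $s$ approaches a constant
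\cite{BK,Verlinde}:
\begin{equation}
\lim_{t\to\infty}\frac{1}{H^3e^{3Ht}}\frac{d}{dt}\left(e^{3Ht}s\right)=3H\,\cR\,,
\qquad s_{ent}\equiv\lim_{t\to\infty}s=H^3\cR\,.
\end{equation}
We keep the customary name, vacuum entanglement entropy density, for $s_{ent}$.
Its field theory meaning is debated \cite{CEMS}, and our results do not depend
on it.

The $\cN=2^*$ theory is $SU(N)$ $\cN=4$ super Yang--Mills (SYM) with a
hypermultiplet mass $m$. In curved space one may add the term
$k\,{\rm Tr}(Z_1^2+Z_2^2+{\rm h.c.})$ for the hypermultiplet scalars. When
$4k^2+m^2H^2=0$, the Euclidean theory on $S^4$ is supersymmetric and localizes
to a matrix model \cite{Pestun,BRZ}. The gravitational dual was identified in
\cite{BEFP} (BEFP), extending the Pilch--Warner model \cite{PW}. Buchel
\cite{Buchel} computed $\cR^{\cN=2^*}_{(m,k)}$ numerically for real and
imaginary supersymmetric masses, and along several lines of real $(m,k)$. He
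left open both an analytic expression and the relation to localization.

Two later developments bear on this problem.
\begin{itemize}
\item In \cite{Reheat}, $s_{ent}$ was found to leading order in the source of a
single relevant operator. In four dimensions it scales as the $3/2$ power of
the source. We will see that this term cancels for supersymmetric couplings.
\item Gautason \cite{Gautason} and, independently, Gibson \cite{Gibson} solved
the Euclidean BEFP flow in closed form, using a hidden integral of motion. The
background of section \ref{susy} is their solution. The AH lies outside the
Euclidean geometry, and to our knowledge neither it nor $\cR$ has been obtained
from this solution.
\end{itemize}

From now on we set $H=1$ and use
\begin{equation}
\hR\equiv\frac{16\pi}{N^2}\,\cR\,.
\end{equation}
This is $s_{ent}$ in units of the thermal entropy density of $\cN=4$ SYM at
$T_{dS}=H/2\pi$. Our results are the following.
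\begin{itemize}
\item For $4k^2+m^2=0$ and every real $m^2>-1$, $m\neq0$, the AH exists and is
unique, and $\hR$ is given exactly by \eqref{main}. This covers both
supersymmetric families of \cite{Buchel}.
\item The behaviour at the four endpoints of these families is given by
\eqref{large}--\eqref{edge}. In particular $\hR\to3375/(256\,m)$ at large mass,
and $\hR$ is not analytic at $m=0$.
\item For all real $(m,k)\neq(0,0)$, every smooth real vacuum has an AH, and
$0<\hR<64$. Positivity was previously an observation based on numerics and on
small sources.
\item Near the conformal point, real couplings give
$\hR=[\frac{3\pi^2}{4}(m^2+4k^2)]^{3/4}-\pi^2k^2+\cdots$. This extends
\cite{Reheat} to two operators and to the next order.
\end{itemize}

Section \ref{setup} reduces the computation of $\cR$ to a form suited to
analysis. Section \ref{results} treats the $\cN=2^*$ theory. In section
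\ref{discussion} we compare with thermodynamics and with localization, and say
what remains open. Technical derivations are in the appendices.

\section{$\cR$ from the vacuum geometry}\label{setup}

\subsection{Vacuum equations}

Consider the action
\begin{equation}
S=\frac{1}{16\pi G_5}\int d^5\xi\sqrt{-g}\,
\Big[R-G_{ij}\,\partial\phi^i\cdot\partial\phi^j-V(\phi)\Big]\,,\qquad
G_5=\frac{4\pi}{N^2}\,,
\end{equation}
with $V(0)=-3$, so that the asymptotic $AdS_5$ radius is $2$. The late-time
geometry is
\begin{equation}
ds_5^2=2dt\,(dr-A\,dt)+e^{2t}\sigma^2\,d\boldsymbol{x}^2\,,
\end{equation}
where $A$, $\sigma$ and $\phi^i$ depend on $r$ only, and $A\sim r^2/8$,
$\sigma\sim r/2$ as $r\to\infty$. A prime denotes $d/dr$. One of the Einstein
equations is \cite{BK,Buchel}
\begin{equation}\label{sigma}
\frac{\sigma'}{\sigma}=\frac{A'-1}{2A}\,.
\end{equation}
It removes $\sigma$ from the other equations, and the wave operator on radial
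functions becomes $\Box f=2Af''+5A'f'$. Define
\begin{equation}
\kappa=G_{ij}\,\phi^{i\prime}\phi^{j\prime}\,,\qquad E=\frac{6(1-A'^2)}{A}\,.
\end{equation}
The remaining vacuum equations (appendix A of \cite{Buchel}) are the scalar
equations together with
\begin{equation}\label{einstein}
A''=\frac E4-\frac V3\,,\qquad E=V-2A\kappa\,.
\end{equation}
They imply
\begin{equation}\label{mono}
A''=-\frac{E}{12}-\frac23A\kappa\,,\qquad E'=8A'\kappa\,.
\end{equation}

The outermost zero of $A$ is the event horizon $r_{EH}$, where smoothness
requires $A'=1$. A smooth solution is fixed by the values of the scalars there.
The subregion $r\ge r_{EH}$ continues to the Euclidean solution with $S^4$
slices. The subregion $A<0$ is an open cosmology \cite{CDL,MP}, with energy
density proportional to $E$. The AH condition $\sigma+A\sigma'=0$ and the
entropy density $\sigma^3/4G_5$ give
\begin{equation}\label{AH}
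A'(r_{AH})=-1\,,\qquad \hR=\sigma(r_{AH})^3\,.
\end{equation}
At an AH with $A\neq0$ we have $E=0$, and therefore
\begin{equation}\label{transversal}
A''(r_{AH})=-\frac V3\,.
\end{equation}

\subsection{$\cN=4$ SYM}

With no scalars, set $r=4(1+c)$. Then
\begin{equation}\label{ads}
A=2(c^2-1)\,,\qquad A'=c\,,\qquad \sigma=2(1+c)\,.
\end{equation}
The event horizon is at $c=1$. The condition $A'=-1$ is met only at $c=-1$,
where $A$ and $\sigma$ both vanish, so $\hR=0$. The coordinate $c$ covers both
subregions, and will continue to do so at finite supersymmetric mass.

\subsection{An upper bound}\label{upper}

Suppose the scalars are real, so that $\kappa\geq0$. At the boundary $E\to-3$.
Moving inwards, \eqref{mono} keeps $E\le-3$ as long as $A'>0$. But $E\le-3$
means $A'^2\geq1+A/2$, so $A'$ cannot vanish while $A\geq0$. Thus
\begin{equation}\label{exterior}
E\le-3\,,\qquad A'\geq\sqrt{1+A/2}\qquad\text{for}\quad r\geq r_{EH}\,.
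\end{equation}
From \eqref{sigma},
\begin{equation}
\frac{d\ln\sigma}{dA}=\frac{1-1/A'}{2A}\ \geq\
\frac{d}{dA}\ln\left(1+\sqrt{1+A/2}\right).
\end{equation}
The ratio $\sigma/(1+\sqrt{1+A/2})$ is therefore nondecreasing in $A$. It tends
to $2$ at the boundary, so $\sigma(r_{EH})\le4$.

Behind the event horizon, \eqref{mono} gives $A''>0$ as long as $E<0$. Hence
$A'<1$ and $\sigma'>0$ all the way to the AH. For any model with real scalars
that has an AH,
\begin{equation}\label{64}
\hR<64\,.
\end{equation}

\section{$\cR^{\cN=2^*}_{(m,k)}$}\label{results}

\subsection{BEFP effective action}

The BEFP model contains the scalars $\eta=e^\alpha$, $z_1$ and $z_2$. We trade
the last two for coordinates on a hyperboloid,
\begin{equation}
X_0^2-X_1^2-X_2^2=1\,,\qquad z_i=\frac{X_i}{1+X_0}\,.
\end{equation}
The action used in \cite{BEFP,Buchel} then has
\begin{equation}\label{model}
\kappa=12\alpha'^2-X_0'^2+X_1'^2+X_2'^2\,,\qquad
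V=-\eta^{-4}-2\eta^2X_0+\tfrac14\eta^8X_2^2\,.
\end{equation}
The scalar equations are
\begin{equation}\label{scalars}
\begin{split}
\Box\alpha&=\tfrac16\left(\eta^{-4}-\eta^2X_0+\tfrac12\eta^8X_2^2\right),\\
X_0\Box X_1-X_1\Box X_0&=-\eta^2X_1\,,\\
X_0\Box X_2-X_2\Box X_0&=-\eta^2X_2+\tfrac14\eta^8X_0X_2\,.
\end{split}
\end{equation}
The couplings enter through the asymptotics at large $r$ \cite{Buchel},
\begin{equation}\label{bc}
\alpha=-\frac{8m^2\ln r}{3r^2}+O(r^{-2})\,,\quad
z_1=\frac{16k\ln r}{r^2}+O(r^{-2})\,,\quad
z_2=\frac{2m}{r}+O(r^{-2})\,.
\end{equation}
The signs of $m$ and $k$ are immaterial.

\subsection{$\cR^{\cN=2^*}_{(m,\,k=\pm im/2)}$}\label{susy}

Let $4k^2=-m^2$, with $m^2>-1$ real and nonzero. Introduce
\begin{equation}\label{Q}
Q(c)=\begin{cases}
\dfrac{c\sqrt{c^2-1}-\operatorname{arccosh}c}{(c^2-1)^{3/2}}\,,&c>1\,,\\[3mm]
\dfrac{\arccos c-c\sqrt{1-c^2}}{(1-c^2)^{3/2}}\,,&-1<c<1\,.
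\end{cases}
\end{equation}
This is a single analytic function on $c>-1$, with $Q(1)=2/3$. Set
\begin{equation}\label{w}
\ell=\sqrt{1+m^2}\,,\qquad w(c)=\sqrt{1+m^2(c^2-1)Q^2}\,,\qquad h=1/Q\,.
\end{equation}
The vacuum is
\begin{equation}\label{solution}
\begin{gathered}
\eta^6=\frac w\ell\,,\qquad A=2\ell^2(c^2-1)\eta^4\,,\qquad
dr=\frac{4\ell}{\eta^2}\,dc\,,\\
X_0=\frac{1+m^2cQ}{\ell w}\,,\qquad X_1=\frac{2k(1-cQ)}{\ell w}\,,\qquad
X_2=\frac{mQ}{w}\,.
\end{gathered}
\end{equation}
For $c\geq1$ this is the solution of \cite{Gautason,Gibson} in our variables.
Appendix \ref{appA} verifies the second-order equations and the boundary
conditions directly, on both sides of the event horizon $c=1$. It also shows
that \eqref{solution} is the family integrated numerically in \cite{Buchel}.

\paragraph{The apparent horizon.}
The function $Q$ obeys
\begin{equation}\label{Qode}
(c^2-1)\,\partial_cQ=2-3cQ\,,\qquad\text{so that}\qquad
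w\,\partial_cw=2m^2Q(1-cQ)\,.
\end{equation}
Since $0<Q$ and $cQ<1$ (appendix \ref{appA}), $w$ is monotonic, with
$w(\infty)=\ell$ and $w(1)=1$. The geometry ends at a singularity $c=c_s$. For
$m^2>0$ this is the zero of $w$, and $-1<c_s<1$. For $m^2<0$ it is $c_s=-1$,
where $w\to\infty$. Differentiating $A$ gives
\begin{equation}\label{Aprime}
A'=cw+\frac{c^2-1}{3}\,\partial_cw=\frac{(c+2h)w^2-2(h-c)}{3w}\,.
\end{equation}
The AH condition is therefore a quadratic equation for $w$:
\begin{equation}\label{quadratic}
(c+2h)\,w^2+3w-2(h-c)=0\,.
\end{equation}

We claim that, with $w=w(c)$, it has exactly one solution $c_*$ in
$(c_s,\infty)$, and that $c_*<1$. By \eqref{Aprime}, $A'=1$ at $c=1$, while
$A'\to-\infty$ as $c\to c_s$ for either sign of $m^2$. So a solution exists in
$(c_s,1)$. In appendix \ref{appB} we show that $V<0$ at every solution. By
\eqref{transversal}, $A'+1$ then crosses zero in one direction only, so it does
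so once. The root is simple, and $c_*$ is analytic in $m^2$ on $(-1,0)$ and on
$(0,\infty)$.

A star will denote the value at $c_*$. If $c_*$ is used as the parameter, the
mass is explicit:
\begin{equation}\label{param}
w_*=\frac{4(h_*-c_*)}{3\pm\sqrt{9+8(h_*-c_*)(c_*+2h_*)}}\,,\qquad
m^2=\frac{h_*^2\,(1-w_*^2)}{1-c_*^2}\,.
\end{equation}
The left side of \eqref{quadratic} is negative at $w=0$ and positive at $w=1$,
so exactly one root lies in $(0,1)$. It is the one with the upper sign, and it
describes real masses. Imaginary masses have $w_*>1$ and lie on the other root.

\paragraph{The entropy.}
Since $dr/2A=dc/[(c^2-1)w]$, equation \eqref{sigma} reads
\begin{equation}
\partial_c\ln\sigma=\frac{c}{c^2-1}+\frac{\partial_cw}{3w}-\frac1{(c^2-1)w}
=\frac1{1+c}+\frac{\partial_cw}{3w}+\frac{m^2Q^2}{w(1+w)}\,.
\end{equation}
The last form is regular at the event horizon. We integrate it with the
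normalization $\sigma\sim r/2\sim2\ell c$ and obtain our main result:
\begin{equation}\label{main}
\boxed{\ \hR=8\,(1+m^2)\,(1+c_*)^3\,w_*\,e^{-3\cI}\,,\qquad
\cI=m^2\int_{c_*}^\infty\frac{Q^2\,dc}{w\,(1+w)}\ }
\end{equation}
Here $Q$ and $w$ are given by \eqref{Q} and \eqref{w}, and $c_*$ is the unique
root of \eqref{quadratic}.

For comparison, \cite{Buchel} quotes $\sigma_*=2.2519(7)$ and $\hR=11.420(6)$
at $m=0.9\,i$. This case can be evaluated by hand. The root is
$c_*\approx-0.7215$, with $w_*\approx5.492$. Simpson's rule gives the
contributions $-0.530$ from $c>1$ and $-0.853$ from $c<1$ to $\cI$. Then
$\sigma_*\approx2.25$ and $\hR\approx11.4$, in agreement.

\subsection{Limits of $\cR^{\cN=2^*}_{(m,\,k=\pm im/2)}$}

The following expansions of \eqref{main} are derived in appendix \ref{appB}.
\begin{itemize}
\item Large real mass:
\begin{equation}\label{large}
\hR=\frac{3375}{256\,m}\left(1+O(1/m)\right).
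\end{equation}
\item Small real mass, with $\delta=(\pi^2m^2/3)^{1/6}$:
\begin{equation}\label{smallreal}
\hR=\frac{\pi^2m^2}{3}\left(1+\frac98\,\delta^2+\frac{8}{3\pi}\,\delta^3
+O(\delta^4)\right).
\end{equation}
\item Small imaginary mass $m=i\mu$, $\mu>0$:
\begin{equation}\label{smallimag}
\hR=\frac{\pi^3\mu^3}{\sqrt2}\left(1+O(\mu)\right).
\end{equation}
\item The endpoint $\mu\to1^-$, with $C_1>0$ given in \eqref{C1}:
\begin{equation}\label{edge}
\hR=C_1\,(1-\mu^2)\,\exp\left(3\sqrt{\ln\frac1{1-\mu^2}}\ \right)
\left(1+o(1)\right).
\end{equation}
\end{itemize}
Thus $\hR$ vanishes at both ends of each family and has a maximum in between.

At fixed $c$, the geometry \eqref{solution} is analytic in $m^2$ near zero. The
entropy is not: \eqref{smallimag} does not follow from \eqref{smallreal} by
setting $m=i\mu$. The reason is visible in \eqref{param}. As $m\to0$ we have
$c_*\to-1$, and the two roots tend to $w_*=1$ and $w_*=2$. For imaginary mass
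the horizon value $\eta^6\to2$ therefore stays a finite distance from the
conformal value $1$, however small the mass is.

\subsection{$\cR^{\cN=2^*}_{(m,k)}$ for real $m$ and $k$}

Real couplings break the supersymmetry, and no closed-form vacuum is known. We
establish two statements without one.

First, let $(m,k)\neq(0,0)$ be real. Take any real solution of
\eqref{sigma}, \eqref{einstein} and \eqref{scalars} that obeys \eqref{bc} and
is smooth from the boundary through the event horizon. Then it extends smoothly
to an AH at which $\sigma>0$, and
\begin{equation}\label{bounds}
0<\cR^{\cN=2^*}_{(m,k)}<\frac{4N^2}{\pi}\,.
\end{equation}
The upper bound is \eqref{64}. The existence of the AH is proved in appendix
\ref{appC}. We show there that the only alternative is for the interior to end
with $A\to0$ at bounded energy density, as it does in \eqref{ads}, and that the
potential \eqref{model} forbids this.

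Second, on the branch of vacua connected to $AdS_5$,
\begin{equation}\label{nonsusy}
\hR=\left[\frac{3\pi^2}{4}\left(m^2+4k^2\right)\right]^{3/4}-\pi^2k^2
+O\!\left((m^2+4k^2)^{9/8}\right),
\end{equation}
uniformly in the direction of approach to the origin (appendix \ref{appD}).

When only one coupling is present, the first term is the result of
\cite{Reheat}. For example, eq.~(2.32) there gives it at $k=0$, after setting
$p_1=\sqrt2\,m$ and multiplying by $8$ to convert to $AdS$ radius $2$. With
both couplings present, the first term depends only on $m^2+4k^2$, which is the
combination that measures supersymmetry breaking. Its vanishing explains why
\eqref{smallreal} and \eqref{smallimag} are smaller than $|m|^{3/2}$. Equation
\eqref{nonsusy} also shows that the two lines $(m,k)=(\mu,\mu/2)$ and $(\mu,0)$
studied in \cite{Buchel} have entropies in the ratio $2^{3/4}$ as $\mu\to0$.

\section{Discussion}\label{discussion}

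The supersymmetric rate is now known at every mass in the range $m^2>-H^2$, and
for real couplings it is positive whenever conformal invariance is broken.
Several questions remain. We have not evaluated the integral in \eqref{main} in
terms of known functions, and we have no formula at finite real $(m,k)$. The
bounds \eqref{bounds} hold for every smooth real vacuum, but we do not prove
that one exists at all couplings, or that it is dynamically stable. We do not
claim that \eqref{64} is sharp.

We close by revisiting the two interpretations of $s_{ent}$ that were tested
numerically in \cite{Buchel}.

\subsection{$s_{ent}$ and the thermal entropy at $T=T_{dS}$}

For $m\gg T$ the flat-space $\cN=2^*$ plasma has
$\frac{16\pi}{N^2}s_{thermal}\sim\frac{6912\pi^4}{625}\,T^4/m$ \cite{Buchel}.
By \eqref{large}, the supersymmetric $s_{ent}$ has the same scaling at
$T=T_{dS}$, with a different coefficient:
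\begin{equation}
\lim_{m/H\to\infty}\frac{s_{ent}}{s_{thermal}(T_{dS})}
=\frac{3375}{256}\cdot\frac{625}{432}=\frac{5^7}{2^{12}}\approx19.07\,.
\end{equation}
The same ratio tends to zero as $m\to0$. So the two entropies are neither equal
nor proportional.

\subsection{$s_{ent}$ and supersymmetric localization}

In the planar limit at large 't Hooft coupling $\lambda$, localization gives
the eigenvalue density \cite{BRZ}
\begin{equation}
\varrho(x)=\frac{2}{\pi x_0^2}\sqrt{x_0^2-x^2}\,,\qquad
x_0=\frac{\sqrt{\lambda(1+m^2)}}{2\pi}\,.
\end{equation}
The free energy is $-\frac{N^2}{2}(1+m^2)\ln(1+m^2)$, up to a polynomial in $m$
that includes the scheme dependence \cite{BEFP,Buchel}. The free energy, the
logarithm of the circular Wilson loop and all moments of $\varrho$ are analytic
at $m=0$. The same is true of any expression that is analytic, at the conformal
point, in finitely many of these quantities and their mass derivatives. Since
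\eqref{smallreal} contains $m^{8/3}$, no such expression equals $\cR$, in any
scheme. This includes the thermodynamic proposal rejected by a numerical fit in
\cite{Buchel}.

On the other hand, $\cR$ can be written in terms of the full density. Put
$x=x_0c$, and let $\nu(x)=\int_x^{x_0}\varrho$ be the fraction of eigenvalues
to the right of $x$. Then $\pi\nu=\arccos c-c\sqrt{1-c^2}$, and \eqref{Q}
becomes
\begin{equation}
Q=\frac{8\,\nu(x)}{\pi^2x_0^3\,\varrho(x)^3}\,,
\end{equation}
continued analytically to $x>x_0$. In these terms the Euclidean geometry is the
half-line outside the eigenvalue cut. The event horizon is the end of the cut,
and the AH is a point inside it. The endpoint \eqref{edge} is where the cut
shrinks to zero size. This is a rewriting of the gravitational result. Deriving
\eqref{quadratic} and \eqref{main} within the gauge theory remains open.

\appendix

\section{$(m,k)=(m,\pm im/2)$ equations of motion}\label{appA}

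The function \eqref{Q} is the solution of the first equation in \eqref{Qode}
that is regular at $c=1$. Integrating that equation from $1$ to $c$ and
rescaling the variable gives
\begin{equation}\label{Qint}
Q=\frac{2}{1+c}\int_0^1\sqrt{y^2+\frac{2y(1-y)}{1+c}}\ dy\,.
\end{equation}
So $Q$ and $(1+c)Q$ are analytic, positive and decreasing on $c>-1$. The square
root is less than $y+\frac{1-y}{1+c}$, which gives $Q<(c+2)/(c+1)^2$ and hence
$cQ<1$. From \eqref{Q} we also read off
\begin{equation}\label{Qasym}
\begin{split}
&Q(c)+Q(-c)=\frac{\pi}{(1-c^2)^{3/2}}\qquad(|c|<1)\,,\\
&1-cQ=\frac{\ln2c-1}{c^2}+O\!\left(\frac{\ln c}{c^4}\right)\qquad(c\to\infty)\,.
\end{split}
\end{equation}

Write $P=cQ$ and $\cD f=(c^2-1)\partial_cf+5cf$. On the background
\eqref{solution},
\begin{equation}
4\ell^2\eta^4\,\Box f=\cD\left(w^2\partial_cf\right).
\end{equation}
Repeated use of \eqref{Qode} gives
\begin{equation}
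\begin{gathered}
\cD Q=2+2P\,,\qquad \cD\,\partial_cQ=-3Q\,,\qquad \cD\,\partial_cP=4(1-P)\,,\\
\cD Q^2=Q(4-P)\,,\qquad \cD(cQ^2)=4P-Q^2\,.
\end{gathered}
\end{equation}
The hyperboloid condition follows from
$(1+m^2P)^2+m^2(1-P)^2=\ell^2(1+m^2P^2)$. The potential is
\begin{equation}\label{U}
V=-\frac{U}{\ell^2\eta^4}\,,\qquad U=3+m^2\left(1+2P-\tfrac14Q^2\right).
\end{equation}

Multiply the three equations \eqref{scalars} by $4\ell^2\eta^4$. Their left
sides become, in order,
\begin{equation}
\begin{split}
\cD\left[\tfrac13m^2Q(1-P)\right]&=\tfrac13m^2\left(2-2P+Q^2\right),\\
\cD\left[-2k\,\partial_cP\right]&=-8k(1-P)\,,\\
\cD\left[\tfrac m\ell\left(\partial_cQ-m^2Q^2\right)\right]
&=\tfrac m\ell\,Q\left(1+m^2P-4\ell^2\right).
\end{split}
\end{equation}
Substituting \eqref{solution} into the right sides gives the same three
expressions. The first equation in \eqref{einstein} is equivalent to
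$\Box\ln|A|=3/A-\frac23V$. It holds because
\begin{equation}
\cD\left[\frac{2c}{c^2-1}+2m^2cQ^2+\frac43m^2Q(1-P)\right]
=\frac{6}{c^2-1}+\frac83U\,.
\end{equation}
These four equations imply $\left[A^4(E-V+2A\kappa)\right]'=0$. The quantity in
brackets vanishes at $c=1$, where $A=0$ and $A'=1$. This proves the second
equation in \eqref{einstein}.

At large $c$ we have $r\sim4\ell c$, and \eqref{Qasym} gives \eqref{bc}. At the
event horizon, for $(m,k)=(i\mu,\mu/2)$ and with $e_0=\eta|_{c=1}$,
\begin{equation}
e_0^6=\frac1\ell\,,\qquad z_1-iz_2=\sqrt{\frac{e_0^6-1}{e_0^6+1}}\,,\qquad
z_1+iz_2=\frac{e_0^6-2}{e_0^6+2}\sqrt{\frac{e_0^6-1}{e_0^6+1}}\,.
\end{equation}
These are the horizon data of the supersymmetric flows in \cite{BEFP,Buchel}.
The range $m^2>-1$ corresponds to all $e_0>0$.

\section{The supersymmetric apparent horizon}\label{appB}

\subsection{Uniqueness}

We must show that $U>0$ at every solution of \eqref{quadratic}.

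For $-1\le m^2<0$, the bracket in \eqref{U} is less than $3$, because $P<1$. So
$U>0$ everywhere. For $m^2>0$ and $c\geq0$, we have $Q\le Q(0)=\pi/2<2$. The
bracket is then positive, and again $U>0$.

It remains to treat $m^2>0$ and $c=-n<0$, where $0<w<1$. Equation
\eqref{quadratic} reads $3w-n(w^2+2)=2h(1-w^2)>0$. Therefore
\begin{equation}
1-n^2>1-\frac{9w^2}{(w^2+2)^2}=\frac{(1-w^2)(4-w^2)}{(2+w^2)^2}>\frac{1-w^2}{3}\,,
\end{equation}
and so $m^2Q^2=(1-w^2)/(1-n^2)<3$. For $c<0$ the numerator in \eqref{Q} exceeds
$\pi/2$, which gives $nh<\frac2\pi\,n(1-n^2)^{3/2}\le\frac1\pi$. Hence
\begin{equation}
U=3+m^2Q^2\left(h^2-2nh-\tfrac14\right)>3-3\left(\tfrac2\pi+\tfrac14\right)>0\,.
\end{equation}

The same estimates show that $X_0>0$ for $c\geq c_*$. The only nontrivial case
is $m^2>0$, $c_*\le c<0$, where $m^2|c|Q\le m^2|c_*|Q_*<3/\pi$. So the original
fields $z_i$ are finite up to the AH.

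\subsection{Large real mass}

Let $\gamma(c)=-\partial_c\ln[(1+c)Q]$. It is positive and is $O(c^{-2})$ at
infinity. By \eqref{Qode},
\begin{equation}
\frac{m^2Q^2}{w(1+w)}=\partial_c\ln(1+w)+\gamma-\frac\gamma w\,.
\end{equation}
Since $(1+c)Q\to1$ at infinity, \eqref{main} takes the equivalent form
\begin{equation}\label{alt}
\hR=\frac{8\ell^2}{(1+\ell)^3}\,\frac{w_*(1+w_*)^3}{Q_*^3}\,
\exp\left(3\int_{c_*}^\infty\frac{\gamma\,dc}{w}\right).
\end{equation}
As $m\to\infty$, the condition $w_*^2>0$ forces $c_*=1-O(m^{-2})$. Then
$h_*\to3/2$, and \eqref{param} gives $w_*=\frac14+O(m^{-2})$.

In the integral in \eqref{alt}, the range $c<1$ contributes $O(m^{-2})$. The
range $c>1$ contributes less than
$m^{-1}\int_1^\infty\gamma\,dc/(Q\sqrt{c^2-1})$, and this integral converges.
The prefactor is $\frac8m\cdot\frac14\cdot\frac{125}{64}\cdot\frac{27}8$ to
leading order, which gives \eqref{large}.

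\subsection{Small mass}

As $m\to0$, the left side of \eqref{quadratic} tends to $3(1+c)$, uniformly on
compact subsets of $c>-1$. Hence $q\equiv1+c_*\to0$. From \eqref{Qasym},
\begin{equation}
h_*=\frac{(2q)^{3/2}}{\pi}\left(1+O(q)\right),\qquad
h_*^2=\frac{(1-c_*^2)^3}{\pi^2}\left(1+\tfrac43h_*+O(q^2)\right).
\end{equation}
We rewrite \eqref{quadratic} as
\begin{equation}\label{quadq}
(1-w_*)(2-w_*)=q\,(w_*^2+2)-2h_*(1-w_*^2)\,.
\end{equation}

For real mass we need the root near $1$, which is
$1-w_*=3q\,(1-5q-4h_*+O(q^2))$. Then \eqref{param} gives
\begin{equation}\label{delta}
\delta^6=\frac{\pi^2m^2}{3}=8q^3\left(1-\tfrac{15}2q-\tfrac83h_*+O(q^2)\right).
\end{equation}
By monotonicity, $w=1+O(q)$ over the whole range of integration. Also
$\int_{c_*}^\infty Q^2dc=\frac{\pi^2}{16q^2}(1+O(q))$. So
$\cI=\frac34q+O(q^2)$, and
\begin{equation}
\hR=8q^3\left(1-\tfrac{21}4q+O(q^2)\right)
=\delta^6\left(1+\tfrac94q+\tfrac83h_*+O(q^2)\right).
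\end{equation}
Equation \eqref{delta} gives $q=\delta^2/2+O(\delta^4)$ and
$h_*=\delta^3/\pi+O(\delta^5)$, which proves \eqref{smallreal}.

For $m=i\mu$ we need the root $w_*=2+O(q)$. Then \eqref{param} gives
$2q=\frac{\pi\mu}{\sqrt3}(1+O(\mu))$. By \eqref{Qode},
\begin{equation}
\cI=\frac12\ln\frac{1+\ell}{1+w_*}
-\mu^2\int_{c_*}^\infty\frac{Q\,[(1+c)Q-1]}{w(1+w)}\,dc\,.
\end{equation}
The integrand is $O((1+c)^{-2})$, so the last term is $O(\mu^2/q)=O(\mu)$.
Hence $\hR=(2q)^3\cdot2\cdot(3/2)^{3/2}(1+O(\mu))$, which is \eqref{smallimag}.

\subsection{The limit $m^2\to-1$}

Let $W^2=1-(c^2-1)Q^2>0$, so that $w^2=\ell^2+\mu^2W^2$. At a root of
\eqref{quadratic}, equations \eqref{transversal} and \eqref{U} give
$\partial_cA'=4U/3w$. This stays positive at $\mu=1$. So $c_*$ tends to the
unique root $c_1\in(-1,1)$ of \eqref{quadratic} with $w=W$.

Split the integral
\begin{equation}
-\cI=\int_{c_*}^\infty\left(\frac1w-1\right)\frac{dc}{c^2-1}
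\end{equation}
at a large fixed $c=b$. The part $c<b$ converges to its value at $\mu=1$. For
$c>b$, put $y=2\ln2c-1$ and $\Lambda=\ln(1/\ell^2)$. By \eqref{Qasym},
$c^2W^2=y+O(y^2/c^2)$. Up to an error $O(1/b)$ that is uniform in $\ell$, this
part equals
\begin{equation}
\frac12\int_{y(b)}^\infty\frac{dy}{\sqrt{\mu^2y+\frac14e^{1+y-\Lambda}}}
=\sqrt\Lambda-\sqrt{y(b)}+o(1)\qquad(\Lambda\to\infty)\,.
\end{equation}
Indeed, dropping the exponential for $y<\Lambda$ costs $o(1)$, and the range
$y>\Lambda$ contributes $O(\Lambda^{-1/2}\ln\Lambda)$. Taking
$\Lambda\to\infty$ and then $b\to\infty$ gives \eqref{edge}, with
\begin{equation}\label{C1}
C_1=8(1+c_1)^3\,W(c_1)\,\exp\left\{3\lim_{b\to\infty}
\left[\int_{c_1}^b\frac{Q^2\,dc}{W(1+W)}-\sqrt{2\ln b}\right]\right\}.
\end{equation}

\section{The apparent horizon for real $(m,k)$}\label{appC}

\subsection{The two possible ends of the interior}

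The recollapse in this first step is the familiar one of \cite{CDL,BR}. Let
$(r_0,r_{EH})$ be the largest interval on which the solution exists with $A<0$
and $E<0$. It is nonempty by \eqref{exterior}. On it $|A'|<1$, and $A''>0$ by
\eqref{mono}.

While $A'\geq0$, we have $E\le-3$ and so $A''\geq1/4$. Thus $A'$ can stay
nonnegative over a range of at most $4$ in $r$. Once $A'<0$, convexity returns
$A$ to zero within a finite range. Hence $r_0$ is finite, and $A$ and $A'$ have
limits there. Moreover, by \eqref{mono},
\begin{equation}\label{kin}
\int_{r_0}^{r_{EH}}|A|\,\kappa\,dr\le\frac32\int_{r_0}^{r_{EH}}A''\,dr\le3\,.
\end{equation}

Suppose $A(r_0)<0$. By \eqref{kin} the scalars travel a finite distance in a
complete target space. So $V$ and $\kappa=(V-E)/2A$ stay bounded, and the
solution extends through $r_0$. Maximality gives $E(r_0)=0$, and hence
$A'(r_0)=-1$. This is an AH, and $\sigma(r_0)>0$ by \eqref{sigma}.

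Suppose instead that $A(r_0)=0$. Then $A'(r_0)<0$ by strict convexity. Near
$r_0$, $E$ increases inwards and stays negative. So $E'=8A'\kappa$ implies
\begin{equation}\label{finite}
\int_{r_0}^{r_{EH}}\kappa\,dr<\infty\,,
\end{equation}
and the scalars are bounded. We now show that in this case
$\kappa\geq{\rm const}\cdot|A|^{-5}$ near $r_0$. Since $|A|\le r-r_0$, this
contradicts \eqref{finite}.

Write
\begin{equation}
X_0=C\cosh\beta\,,\quad X_1=C\sinh\beta\,,\quad X_2=S\,,\qquad
C=\cosh\psi\,,\quad S=\sinh\psi\,.
\end{equation}
Then $\kappa=12\alpha'^2+\psi'^2+C^2\beta'^2$. For $A<0$ we have
$\Box f=-2|A|^{-3/2}(|A|^{5/2}f')'$.

\subsection{The case $z_1(r_{EH})\neq0$}

By symmetry we may take $\beta(r_{EH})>0$. The second equation in
\eqref{scalars} gives
\begin{equation}
j\equiv-|A|^{5/2}C^2\beta'\,,\qquad j'=-\tfrac12|A|^{3/2}\eta^2C\sinh\beta\,.
\end{equation}
Since $j(r_{EH})=0$, both $j$ and $\beta$ increase inwards. So $j$ is bounded
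below by a positive constant near $r_0$. The inequality
$\kappa\geq j^2/(C^2|A|^5)$ gives the contradiction.

\subsection{The case $z_1(r_{EH})=0$}

Here $z_1$ vanishes identically, so $k=0$ and $m\neq0$.

\paragraph{Outside the event horizon.}
We first show that $\alpha(r_{EH})\le0$. Put $A=2a^2$, $dr=4a\,d\rho$ and
$\cH=\partial_\rho\ln a>0$. The equations become
\begin{equation}
\begin{split}
&\alpha_{\rho\rho}+4\cH\alpha_\rho=\tfrac23\left(\eta^{-4}-\eta^2+D\right),
\qquad D\equiv\tfrac12\eta^8S^2-\eta^2(C-1)\,,\\
&\cH^2=a^{-2}+\alpha_\rho^2+\tfrac1{12}\psi_\rho^2-\tfrac13V\,.
\end{split}
\end{equation}
Note that $D\geq0$ when $\alpha\geq0$. As a barrier we use the flat-space BPS
flow of \cite{PW} at $\psi=0$, which has $\alpha_\rho=-g$ and $\cH=\cH_0$, with
\begin{equation}
g=\tfrac13\left(\eta^4-\eta^{-2}\right),\qquad
\cH_0=\tfrac13\left(\eta^4+2\eta^{-2}\right)>g\,.
\end{equation}
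These functions satisfy
\begin{equation}
\cH_0^2-g^2=\tfrac13\left(\eta^{-4}+2\eta^2\right),\qquad
g\,\partial_\alpha g-4\cH_0g=\tfrac23\left(\eta^{-4}-\eta^2\right).
\end{equation}
Let $Y=\alpha_\rho+g$. At any point where $\alpha>0$ and $Y=0$, we find
\begin{equation}
Y_\rho=4g\,(\cH-\cH_0)+\tfrac23D\,,\qquad \cH^2>\cH_0^2-\tfrac16D\,.
\end{equation}
If $\cH>\cH_0$, then $Y_\rho>0$. Otherwise $\cH_0-\cH<D/(6\cH_0)$, and
$Y_\rho>\frac23D\,(1-g/\cH_0)\geq0$. So $Y$ cannot decrease to zero while
$\alpha>0$.

If $\alpha(r_{EH})>0$, then $Y>0$ at the event horizon, where $\alpha_\rho=0$.
Hence $\alpha_\rho>-g(\alpha)$ for as long as $\alpha>0$. Since $g$ is smooth
and $g(0)=0$, $\alpha$ never reaches zero. But \eqref{bc} requires $\alpha<0$
near the boundary. Therefore $\alpha(r_{EH})\le0$.

\paragraph{Inside the event horizon.}
Let $\Phi=\ln C-3\alpha$. We have $\Phi(r_{EH})>0$, because $\alpha=\psi=0$ at
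the event horizon would give pure $AdS_5$. From \eqref{scalars},
\begin{equation}
\Box\Phi=\frac{2A\psi'^2}{C^2}
-\frac1{2\eta^4}\left[1-\frac{\eta^6}{C}\left(2-C^2\right)\right].
\end{equation}
The bracket is positive if $C^2\geq2$. If $C^2<2$ and $\Phi>0$, then
$\eta^6<C^2$, and the bracket exceeds
\begin{equation}
1-C(2-C^2)=(C-1)(C^2+C-1)\geq0\,.
\end{equation}
So $\Box\Phi<0$ wherever $A<0$ and $\Phi>0$. It follows that $\Phi$ and
$-|A|^{5/2}\Phi'$ both increase inwards, the latter starting from zero. Since
$\kappa\geq\Phi'^2/2$, we again contradict \eqref{finite}. This completes the
proof of \eqref{bounds}.

\section{Small real $(m,k)$}\label{appD}

Define $\eps^8=\frac{3\pi^2}4(m^2+4k^2)$, so that $m,k=O(\eps^4)$. Let
$\phi=(\sqrt3\,\alpha,z_1,z_2)$ and $M=(4,4,3)$, so that
$V=-3-\sum_iM_i\phi_i^2+O(\phi^3)$.

Behind the event horizon put $A=-2a^2$ and $dr=-4a\,d\tau$. Denote $d/d\tau$ by
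a dot, and let $p=a^4\dot\phi$. The equations of section \ref{setup} become
\begin{equation}\label{frw}
\begin{gathered}
\dot a^2=1+\tfrac13a^2E\,,\qquad \frac{d(a^8E)}{da}=8a^7V\,,\qquad
\frac{d\ln\sigma}{d\ln a}=1-\frac1{\dot a}\,,\\
\dot p_i=M_ia^4\phi_i+O\!\left(a^4|\phi|^2+a^{-4}|\phi||p|^2\right),\qquad
E=\dot\phi^2\left(1+O(\phi^2)\right)+V\,.
\end{gathered}
\end{equation}

On the background \eqref{ads} we have $c=\cos\tau$ and $a=\sin\tau$. By the
identities in appendix \ref{appA}, the smooth linearized solution obeying
\eqref{bc} is
\begin{equation}\label{linear}
\alpha=0\,,\qquad z_1=k(1-cQ)\,,\qquad z_2=\tfrac12mQ\,.
\end{equation}
Ordinary perturbation theory applies from the boundary to the point $a=1/2$ in
the contracting phase. There the scalars differ from \eqref{linear}, and the
metric differs from \eqref{ads}, by $O(\eps^8)$. The AH lies at $a\sim\eps$, so
the errors have to be followed further.

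\paragraph{Error estimates.}
Use $a$ as the coordinate on $\eps/2\le a\le1/2$. Assume provisionally that
$\dot a\le-1/2$, and that $|p|$ is at most twice its maximum on \eqref{linear}.
Then
\begin{equation}
p=O(\eps^4)\,,\qquad \phi=O(\eps^4/a^3)\,,\qquad
\dot a=-\sqrt{1-a^2}+O(\eps^8/a^6)\,.
\end{equation}
Let $\Delta\phi$ and $\Delta p$ be the deviations from \eqref{linear} at equal
$a$. Using $\eps\le2a$, they obey
\begin{equation}
\frac{d\Delta\phi_i}{da}=-\frac{\Delta p_i}{a^4\sqrt{1-a^2}}
+O\!\left(\frac{\eps^8}{a^6}\right),\qquad
\frac{d\Delta p_i}{da}=-\frac{M_ia^4\Delta\phi_i}{\sqrt{1-a^2}}
+O\!\left(\frac{\eps^8}{a^3}\right).
\end{equation}
Gr\"onwall's inequality, applied to the supremum of $a^2|\Delta p|$, gives
$\Delta p=O(\eps^8/a^2)$ and $\Delta\phi=O(\eps^8/a^5)$. For small $\eps$ these
estimates improve both provisional bounds, which therefore hold on the whole
interval.

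Let $V_2$ and $E_2$ be the quadratic truncations of $V$ and $E$, evaluated on
\eqref{linear}. They also satisfy $d(a^8E_2)/da=8a^7V_2$. We have
$V-V_2=O(\eps^{12}/a^9)$, and so
\begin{equation}
a^8(E-E_2)=O(\eps^{12}/a)=O(\eps^8a^3)\,.
\end{equation}

\paragraph{The horizon.}
Near $\tau=\pi$, equations \eqref{Qode} and \eqref{Qasym} give
$Q=\pi/a^3+O(1)$ and
\begin{equation}
a^4\,\partial_\tau Q=3\pi-\tfrac32\pi a^2+O(a^3)\,,\qquad
a^4\,\partial_\tau(1-cQ)=3\pi-2\pi a^2+O(a^3)\,.
\end{equation}
Therefore
\begin{equation}\label{Esmall}
a^8(E+3)=3\eps^8-4\left(\eps^8+\pi^2k^2\right)a^2+O(\eps^8a^3)\,.
\end{equation}
The AH is at $E=0$, which gives
\begin{equation}\label{astar}
a_*^6=\eps^6-\eps^8-\pi^2k^2+O(\eps^9)\,.
\end{equation}
Equations \eqref{frw} and \eqref{Esmall} also give
$\dot a^2=1-a^2+\eps^8/a^6+O(\eps^8/a^4)$. Integrating the equation for
$\sigma$, we find
\begin{equation}
\ln\sigma=\ln\left[2\left(1-\sqrt{1-a^2}\right)\right]+\frac{\eps^8}{12a^6}
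+O\!\left(\frac{\eps^8}{a^4}\right).
\end{equation}
So $\sigma_*=a_*^2\left(1+\frac13\eps^2+O(\eps^4)\right)$. Combining this with
\eqref{astar} gives $\hR=\eps^6-\pi^2k^2+O(\eps^9)$, which is \eqref{nonsusy}.

\end{document}
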